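# Singular Initial Phases in the Synchronization of Two Coupled Identical van der Pol Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract**—The dependence of the time of complete synchronization on the initial phase difference is determined rigorously for two weakly nonlinear van der Pol oscillators with unidirectional coupling. At most one initial phase fails to synchronize, and at most one synchronizes anomalously fast. The couplings at which these phases exist are found, apart from an arbitrarily thin sector around one threshold. There are four types of dependence. In one of them, which was not seen in earlier simulations, a sharp maximum and a sharp minimum coexist. A formula for the synchronization time, uniform in the phase and the tolerance, is obtained.

Complete synchronization of a driven system with an identical driving one [1] is the basis of many schemes of signal transmission and control. Such a scheme works only after the transient has ended, so the duration of the transient matters as much as the stability of the synchronous regime.

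For van der Pol oscillators, this duration was studied as a function of the coupling in [2, 3], where [3] uses the Hill equation for small deviations. Koronovskiĭ, Hramov, and Khromova [4] found numerically that it also depends on the initial phase difference (see [5] for chaotic oscillators). For the nonlinearity $d=0.3$ they observed a sharp maximum at couplings below $K_c\approx0.145$, a sharp minimum at nearly the same phase above $K_c$, and no singularity at strong coupling. Related transients occur in circadian entrainment [6, 7]. It is known in general that the slowest mode determines the relaxation time [8], and that states without this mode relax exponentially faster, which is called the strong Mpemba effect [9, 10]. A Mpemba effect was also reported for quantum van der Pol oscillators [11]. These principles do not tell how many singular phases a given system has or at which couplings they exist.

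The aim of this study is to answer these two questions for the system of [4] at small $d$, with proofs for the original equations and not only for the averaged ones.

Consider, for $t\ge0$,

$$\ddot x-d(1-x^2)\dot x+x=0,\qquad \ddot u-d(1-u^2)\dot u+u=K(u-x).\tag{1}$$

(In [4] the damping is printed with the opposite sign. The sign in (1) is the one for which the limit cycle attracts.) Write the limit cycle as a $2\pi$-periodic function $x_0(\psi)$, with $\dot\psi=\omega$ and a positive first Fourier coefficient. At $t=0$ both oscillators are on the cycle. The driven one has an arbitrary fixed phase, and the driving one is ahead of it by $\varphi\in[-\pi,\pi]$. The synchronization time $T_s$ is the least time after which

$$E(t)=\sqrt{(x-u)^2+(\dot x-\dot u)^2}\le\varepsilon .$$

Let $\lambda_1\le\lambda_2$ be the Floquet decay rates of small deviations $u-x$. A phase is *non-synchronizing* if $E(t)\not\to0$. It is *fast* if $\varphi\ne0$, $\lambda_1<\lambda_2$, and $E(t)=O(e^{-\lambda_2t})$.

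**Theorem.** *There are thresholds*

$$K_1=k_*d,\qquad K_2=\frac d2-\frac{3d^2}{32}+O(d^3),\qquad K_3=d-\frac{d^2}2+O(d^3),\tag{2}$$

*where $0.49<k_*<0.5$, with the following property. Given $K_0<1$ and $\delta>0$, let $d>0$ be sufficiently small and let $0<K\le K_0$. Then the synchronous regime is exponentially stable, and:*

*(a) A non-synchronizing phase $\varphi_{\max}$ exists if and only if $K\le K_2$. It is unique and lies in $(0,\pi/3)$.*

*(b) Let $|K-K_1|\ge\delta d$. A fast phase $\varphi_{\min}$ exists if and only if $K_1<K<K_3$. It is unique and lies in $(0,\pi/3)$. When both phases exist, $\varphi_{\max}<\varphi_{\min}$.*

*(c) If in addition $K\ne K_2,K_3$, then*

$$T_s=\max\left\{0,\ \frac1{\lambda_1}\ln\frac{|\varphi|\,|\varphi-\varphi_{\min}|}{\varepsilon},\ \frac1{\lambda_2}\ln\frac{|\varphi|}{\varepsilon}\right\}+\frac1{\lambda_u}\ln\frac1{|\varphi-\varphi_{\max}|}+O(1).\tag{3}$$

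*Here $\lambda_u$ is the growth rate at a saddle periodic regime. The factor containing $\varphi_{\min}$, or the term containing $\varphi_{\max}$, is omitted when that phase does not exist. For fixed $d$ and $K$, the remainder is bounded uniformly in $\varphi\ne\varphi_{\max}$ and in small $\varepsilon$.*

The four types of dependence are as follows.

| Coupling | Singularities of $T_s(\varphi)$ at $\varphi\neq0$ |
|---|---|
| $0<K<K_1$ | one infinite maximum |
| $K_1<K\le K_2$ | one infinite maximum and one sharp minimum |
| $K_2<K<K_3$ | one sharp minimum |
| $K_3\le K\le K_0$ | none |

The maximum and the minimum are therefore different objects. The minimum appears before the maximum disappears, and the two coexist in a window of width less than $0.01d$.

We first study the averaged equation and then return to (1). Put $k=K/d$ and

$$u=Ae^{i\psi}+\text{c.c.},\qquad \dot u=i\omega Ae^{i\psi}+\text{c.c.},$$

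where $\psi$ is the phase of the driving oscillator. Averaging gives, in the slow time $\tau=td/2$,

$$A'=X_k(A)=(1-\rho)A+ik(1-A),\qquad A=p+iq,\quad\rho=|A|^2.\tag{4}$$

The initial states form the unit circle $A=e^{-i\varphi}$, and the synchronous regime is the point $A=1$, denoted by $O$. Equation (4) is the averaged forced van der Pol equation studied by Holmes and Rand [12], restricted to the line on which the forcing equals the detuning.

Set $1-A=re^{i\theta}$ and abbreviate

$$c=\cos\theta,\quad S=\sin\theta,\quad n=Sc,\quad C=\cos2\theta,\quad a=2n-k .$$

Then (4) becomes

$$r'=-r(r-c)(r-2c),\qquad \theta'=-D,\qquad D=rS-a.\tag{5}$$

The unit circle is $r=2c$, and on it $r=2|\sin(\varphi/2)|$.

The eigenvalues at an equilibrium are $1-2\rho\pm\sqrt{\rho^2-k^2}$. Hence $O$ is a stable node for $k\le1$ and a stable focus for $k>1$. For $k\le1$ its strong direction is $\theta_1=\frac12\arcsin k$.

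The other equilibria satisfy $r=c$ and $n=k$, so that $\rho=S^2$. For $k<1/2$ they are an unstable focus $A_-$ and a saddle $A_+$, at angles $\theta_-<\pi/4$ and $\theta_+=\pi/2-\theta_-$. At $k=1/2$ they merge. There, with $\xi=\theta-\pi/4$,

$$\xi'=y,\qquad y'=\tfrac12\xi^2-4\xi y+O(|\xi|^3+\xi^2|y|+y^2).\tag{6}$$

This is a Bogdanov–Takens cusp. It has one incoming and one outgoing separatrix, $y\sim\mp\sqrt{\xi^3/3}$, both in $\xi>0$ [13].

Two consequences of (5) will be used repeatedly. First, at a point with $D=0$ and $0<\theta<\pi/2$ we have $D'=Sr'$ and $r=2c-k/S$, so

$$D'\ge0\iff n\ge k .\tag{7}$$

Second, $\zeta=D/r=S-a/r$, considered as a function of $\theta$ along an orbit, satisfies

$$a\zeta\zeta_\theta=N(\theta,\zeta):=k(k-n)+2(S-2kc)\zeta+2(c^2+C)\zeta^2.\tag{8}$$

**Lemma 1.** *For every $k>0$, Eq. (4) has no periodic orbits and no homoclinic loops.*

*Proof.* Suppose that such a closed curve exists, and put $s=1-\rho$.

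Let $k\ge1$. Since $|A|'\le s|A|+k$, the curve lies in the disc $|A|(\rho-1)\le k$. We have

$$e^{3q/k}\operatorname{div}(e^{-3q/k}X_k)=-1-4\rho+3(p-sq/k).$$

For $\rho\le1$ this is negative, because $p-sq/k\le\sqrt{\rho(1+s^2)}$ and

$$(1+4\rho)^2-9\rho(1+s^2)=(1-5\rho)^2+9\rho^2s>0.$$

In the rest of the disc $|s|\le k$, so the expression is at most $-1-4\rho+3\sqrt{2\rho}<0$. This contradicts Dulac's criterion.

Let $k<1$. The rays $\theta=0$ and $\theta=\pi$ are crossed only clockwise, and the ray $\theta=5\pi/4$ only counterclockwise. Hence the curve does not wind around $O$ and meets none of these rays. It encloses or contains an equilibrium, so $k\le1/2$ and the curve lies in $0<\theta<\pi$. At its extreme values of $\theta$ we have $a=rS>0$, so $a>0$ on the whole curve. By (7), $\theta\le\theta_+$ on it.

If $k\le5/13$, the circle $\rho=1/3$ is crossed only outward, since $5/13<2/(3\sqrt3)$. The disc bounded by this circle contains $A_-$, and the divergence $2-4\rho$ is positive in it. The curve must surround $A_-$. It cannot lie in this disc, and it cannot surround the disc while staying in $q<0$.

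For $5/13<k\le1/2$ we pass to a Liénard equation, as is customary for quadratic systems [14]. Let $W(\theta)>0$ solve $aW_\theta=-2(c^2+C)W$, and put $z=-\zeta W$. After a positive change of time, (8) gives

$$\dot\theta=z,\qquad\dot z=-g-fz,\qquad g=\frac{k(n-k)W^2}a,\qquad f=\frac{2(S-2kc)W}a.$$

Let $F$ and $G$ be the primitives of $f$ and $g$ that vanish at $\theta_-$, and put $Y=z+F$. Then $\dot Y=-g$. For $k=1/2$ the function $Y$ strictly increases along the curve, which is impossible.

For $k<1/2$, differentiation verifies that $F=\Phi+I$, where

$$\Phi=\frac{2S(k-n)W}k,\qquad\Phi_\theta=\frac{2(S^3-kc)W}a,\qquad I=\int_{\theta_-}^\theta\frac{2c(n-k)W}a\,\mathrm d\theta\ge0 .$$

Put $\beta=\theta_+-\theta_-$. For $\theta_1<\theta<\theta_-$ we have $\Phi>0$ and $1/2<n/k<1$. Hence

$$\frac{\mathrm d(\Phi^2)}{\mathrm dG}=\frac{8n}k\Big(1-\frac nk\tan^2\theta\Big)>4\cos2\theta_-=4\sin\beta>2\beta .$$

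For $\theta_-<\theta\le\theta_+$ we have $\Phi\le0$, and the Cauchy–Schwarz inequality gives

$$I^2\le G\int_{\theta_-}^{\theta_+}\frac{4c^2(n-k)}{ka}\,\mathrm d\theta\le2\beta G\,\frac{1/2-k}{k(1-k)}\le\tfrac32\beta G .$$

Thus, with $v=\sqrt{2G}$, we have $F>\sqrt\beta\,v$ to the left of $\theta_-$ and $F<\sqrt\beta\,v$ to the right of it. It follows that

$$v\dot v+(Y-\sqrt\beta\,v)\dot Y=g(\sqrt\beta\,v-F)>0\qquad(\theta\ne\theta_\pm).$$

On the other hand, the form

$$\frac{v\,\mathrm dv+(Y-\sqrt\beta\,v)\,\mathrm dY}{v^2-\sqrt\beta\,vY+Y^2}$$

is closed and has a positive denominator. It is therefore exact on the half-plane $v\ge0$ without the origin, and its integral over the closed curve cannot be positive. ∎

By the Poincaré–Bendixson theorem, every forward orbit and every bounded backward orbit now tends to an equilibrium.

For $k\le1$, consider the half-disc $\mathcal H=\{\rho<1,\ q<0\}$ and the region $\mathcal U=\{\rho>1,\ 0<\theta<5\pi/4\}$. On the lower unit semicircle $\rho'=2kq<0$. Together with the directions of crossing of the rays, this shows that $\mathcal U$ is backward invariant. It also shows that a backward orbit can leave $\mathcal H$ only transversally through the semicircle, after which it goes to infinity in $\mathcal U$.

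In $\mathcal H$, the radius $r$ grows backward in time only where $r<c$. Thus a backward orbit starting at $r<1$ keeps $r<1$ until its exit, and the exit phase lies in $(0,\pi/3)$.

For $k\le1$, the strong stable curve of $O$ has the expansion

$$\theta=\theta_1+\frac{S_1}{2(c_1^2+C_1)}\,r+O(r^2),\tag{9}$$

where the subscript means evaluation at $\theta_1$. For $k=1$ we mean the analytic invariant curve tangent to the eigenvector. The outer branch, given by $r<0$ in (9), lies in $\mathcal U$ and never meets the unit circle. The inner branch starts in $\mathcal H$.

**Lemma 2.** *For $k>1/2$, the whole unit circle is attracted to $O$. For $k\le1/2$, exactly one of its points is not. This point is a transversal intersection with an incoming separatrix of $A_+$, and its phase lies in $(0,\pi/3)$.*

*Proof.* The case $k>1/2$ follows from Lemma 1. For $k=1/2$, the incoming separatrix cannot stay in $\mathcal H$ backward in time, so it crosses the circle exactly once.

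For $k<1/2$, each of the two incoming separatrices either comes from $A_-$ within $\mathcal H$ or crosses the circle exactly once. If both came from $A_-$, they would enclose an outgoing separatrix, which could not reach $O$. If neither did, all orbits leaving $A_-$ would tend to $O$. They would then fill a nonempty open and compact subset of a small closed transversal around $O$, and hence all of it. This is impossible, because the outer branch of (9) comes from infinity. ∎

**Lemma 3.** *There is a number $k_*\in(0.49,0.5)$ such that the inner branch comes from $A_-$ within $\mathcal H$ for $k<k_*$, and from $A_+$ for $k=k_*$. For $k_*<k\le1$ it crosses the unit circle exactly once, transversally. The phase of this crossing lies in $(0,\pi/3)$ and, for $k\le1/2$, exceeds the phase in Lemma 2.*

*Proof.* For $k>1/2$ there are no equilibria in $\mathcal H$, so the branch leaves $\mathcal H$. Let $k\le1/2$.

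By (9), the branch starts with $D>0$. It is thus a graph $\zeta(\theta)>0$ solving (8), with

$$\zeta(\theta_1)=\zeta_1=\frac{S_1c_1^2}{c_1^2+C_1}.$$

The roots of $N(\theta_1,\cdot)$ are $\zeta_1$ and $S_1>\zeta_1$.

By (7), the graph either reaches the unit circle (*escape*) or ends with $D=0$ at an angle in $[\theta_-,\theta_+]$. If this angle is $\theta_+$, the branch comes from $A_+$ (*connection*). Otherwise, the graph and the radius to its endpoint bound a backward invariant region that does not contain $A_+$, and the branch comes from $A_-$ (*capture*). Escape and capture are open conditions on $k$. At $k=1/2$ the branch escapes, since by (6) no separatrix lies in $\theta<\pi/4$ near the cusp.

Capture occurs for $k\le5/13$. Indeed, while $r<c$ we have $0<D<k-n$. So the branch reaches $r=c$ at some $\theta\le\theta_-$, where $\rho=S^2<1/3$. The disc $\rho<1/3$ is backward invariant and does not contain $A_+$.

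For larger $k$ we use barriers. For a positive function $\bar\zeta(\theta)$ put

$$\Psi_k=N(\theta,\bar\zeta)-a\bar\zeta\bar\zeta_\theta .$$

Suppose that $\Psi_k<0$ from $\theta_1$ onward. Then $\bar\zeta(\theta_1)$ lies between the roots of $N(\theta_1,\cdot)$, and by (8) the graph stays below $\bar\zeta$. Similarly, if $\Psi_k>0$ and $\bar\zeta<S$, the graph stays above $\bar\zeta$.

Let $5/13\le k\le0.49$, so that $\tan\theta_1\ge0.2$ and $\tan\theta_+>1.2$. Put $\sigma=\tan\theta\in[0.2,1.2]$ and $m=1.2-\sigma$, and take $\bar\zeta=0.15\,mc$. Then

$$\Psi_k/c^2=k^2(1+\sigma^2)-k\sigma+0.15m\,[(2.3-0.18k)\sigma-4.15k]+0.09m^2c^2 .$$

Since $0.49+k>0.87$,

$$(\Psi_{0.49}-\Psi_k)/c^2\ge(0.49-k)(0.123-0.4099\sigma+0.897\sigma^2)\ge0 .$$

With exact coefficients,

$$\Psi_{0.49}/c^2=-0.002156+0.006859m-0.00167m^2-0.09m^2S^2 .$$

For $m\le0.3$ the first two terms have a negative sum. For $0.3\le m\le1$ the first three terms sum to at most $0.003033$. On this interval $mS$ is logarithmically concave, so its endpoint values give $m^2S^2\ge1/26$, and $0.09/26>0.003033$. Hence $\Psi_k<0$. The graph therefore ends at $\sigma\le1.2$, and capture occurs.

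Thus a connection exists at some $k_*\in(0.49,0.5)$. We use its graph as the barrier $\bar\zeta$. By (8),

$$\Psi_k=(k-k_*)^2+(k-k_*)\frac{a\Delta}{r^2},\qquad\Delta=2c^2-r^2-2C\ell,\qquad\ell=\frac Da,\tag{10}$$

where $a$, $r$, and $\ell$ are evaluated on the connection. We claim that $\Delta>0$ for $\theta_1<\theta<\theta_+$.

For $\theta\ge\pi/4$ it suffices to show that $r<\sqrt2\,c$. This holds at the saddle. On the curve $r=\sqrt2\,c$, $\theta\ge\pi/4$, Eq. (5) gives

$$\Big(\ln\frac rc\Big)'=(3\sqrt2-4)c^2-\frac Sc\big[k_*-(2-\sqrt2)n\big]\le\sqrt2-1-k_*<0 .$$

So the connection cannot cross this curve.

For $\theta<\pi/4$, Eq. (5) gives $D\ell_\theta=(1+\ell)\Delta-r(3c-2r)-2\ell r(c-r)$, and hence

$$D\Delta_\theta=4nD(2\ell-1)+2Cr(3c-2r)+4cr(c-r)^2-2[C(1+\ell)+r(c-r)]\Delta .$$

Here $r<1$ and $\Delta=1-r^2-C(2\ell-1)$. Consequently, the first three terms have a positive sum whenever $\Delta\le0$. Near $\theta_1$ the square bracket is positive, so $\Delta\le0$ implies $\Delta_\theta>0$ there. By (9), $\Delta\to0$ as $\theta\to\theta_1$, and therefore $\Delta>0$ just to the right of $\theta_1$. It cannot vanish afterward, since $\Delta_\theta>0$ at every zero. The claim follows.

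By (10), $\Psi_k>0$ for every $k\in(k_*,1/2]$. For such $k$ the graph keeps $D>0$ up to and including $\theta_+(k)<\theta_+(k_*)$, so it escapes. This proves that the connection value is unique, and then all smaller $k$ give capture.

Finally, an escaping graph passes $\theta_+$ at $r>c$. The point $A_+$ is therefore enclosed by the branch and the arc of the circle joining $O$ to the exit point. The incoming separatrix must cross the circle on this arc. ∎

**Proof of the theorem.** The averaged equation alone is not sufficient. The terms it omits decide what happens near the cusp, and it does not describe very weak or strong coupling.

Let $P$ be the map of $A$ over one period of the drive, and put $h=\pi d$. On bounded sets,

$$P=\mathrm{id}+hX,\qquad X=X_k+O(d),$$

with $X$ analytic in $A$, $k$, and $d$. The map $P$ takes a large disc into itself. The initial states, transported to the section $\psi=0$, form a curve $\Gamma(\varphi)$ that is $C^1$-close to $e^{-i\varphi}$. The point $\Gamma(0)$ is the synchronous fixed point, again denoted by $O$.

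*The threshold $K_2$.* Periodic solutions are found by Lyapunov–Schmidt reduction to their first Fourier coefficient $\alpha$. The third harmonic equation gives

$$u=\alpha e^{i\psi}+\tfrac{id}8\alpha^3e^{3i\psi}+\text{c.c.}+O(d^2).$$

At $K=0$ the reduction yields $\omega^2=1-d^2/8+O(d^3)$ and $x_0=2\cos\psi-\frac d4\sin3\psi+O(d^2)$. In general, with $\rho=|\alpha|^2$, the first harmonic equation is

$$(1-\rho)\Big[1+\frac{id}8(1+\rho)\Big]\alpha+ik(1-\alpha)=O(d^2),\tag{11}$$

with an analytic remainder. Near the cusp, elimination of $\arg\alpha$ gives

$$\rho(1-\rho)-\tfrac14kd\,\rho(1+\rho)=k^2+O(d^2).$$

The two solutions merge at $1-2\rho=d/4+O(d^2)$ and $k=1/2-3d/32+O(d^2)$. This defines $K_2$. By Liouville's formula, the Jacobian determinant of $P$ at this double fixed point is

$$\exp\Big[d\int_0^{2\pi/\omega}(1-u^2)\,\mathrm dt\Big]=\exp\big[hd/2+O(d^3)\big].\tag{12}$$

*The threshold $K_3$.* In the linearized equation substitute $u-x=v\exp[-\frac d2\int(x^2-1)\,\mathrm dt]$. This gives the Hill equation (cf. [3])

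$$\ddot v+\big[1-K+dx\dot x-\tfrac14d^2(x^2-1)^2\big]v=0 .$$

Its coefficient is $\pi$-periodic in $\psi$ and has the mean $Q=1-K-3d^2/4+O(d^3)$. The first harmonic has the amplitude $2d+O(d^3)$, and the other harmonics are $O(d^2)$. The usual perturbation expansion [15] puts the edges of the first instability zone at

$$Q/\omega^2=1\pm d-d^2/8+O(d^3).$$

The lower edge defines $K_3$ and gives its value in (2). For $0<K<K_3$ the multipliers of $O$ are real and distinct. For $K_3<K\le K_0$ all solutions $v$ are bounded, and $\lambda_1=\lambda_2$. The equality $\lambda_1=\lambda_2$ also holds at $K_3$. Hence there are no fast phases for $K\ge K_3$.

*Strong coupling.* Put $e=u-x$, $\Omega=\sqrt{1-K}$, and $H=x^2-1+xe+e^2/3$. Define $R$ and $\vartheta$ by

$$e=2R\cos\vartheta,\qquad\dot e+dHe=-2\Omega R\sin\vartheta.$$

For bounded $R$, system (1) gives $\dot\vartheta=\Omega+O(d)$ and

$$\dot R/R=-dH\cos^2\vartheta=-d\big[\tfrac12(1+R^2)+\tfrac12R\cos(3\vartheta-\psi)+\cdots\big]+O(d^2).$$

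The omitted harmonics have the arguments $2\vartheta$, $4\vartheta$, $2\psi$, $\vartheta\pm\psi$, $2(\vartheta\pm\psi)$, and $3\vartheta+\psi$. For $d\le K\le K_0$, their frequencies are bounded below in modulus by a constant times $K$. Integrating them by parts, we obtain a function $\chi=O(d/K)$ such that

$$\dot R/R+\dot\chi\le-\tfrac14d(1+R^2)+O(d^2/K).$$

Therefore, if $k$ exceeds a constant depending only on $K_0$, all phases synchronize exponentially.

*Intermediate coupling.* Let $k$ be close to a fixed $k_0>0$. As $d\to0$, the iterate $P^{\lfloor1/d\rfloor}$ approaches the time-$\pi$ map of (4) in $C^2$ on bounded sets. Consequently, hyperbolic equilibria persist, as do compact pieces of their stable, unstable, and strong stable manifolds in $C^1$ [16]. Compact subsets of the basin of $O$ remain in the basin.

Let $k_0\ne1/2$. By Lemma 2, only a short arc of $\Gamma$ needs attention, and only if $k_0<1/2$. An iterate of this arc crosses the local stable manifold of the saddle once, transversally. Its other points leave the saddle near the unstable manifold, which lies in the basin. This proves (a) near $k_0$.

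Let $k_0<1$ and $k_0\ne k_*$. The fast phases are the intersections, other than $O$, of $\Gamma$ with the strong stable curve. By Lemma 3, each branch of this curve consists of a compact piece and a remainder. The intersections of the compact piece with $\Gamma$ are transversal and persist. The remainder lies outside the large disc or in a small repelling neighborhood of $A_-$. This proves (b) near $k_0$.

The same argument applies at $k_0=1$ for $K<K_3$. There are no resonances there, so by Poincaré's theorem [17] the iterate is analytically linearizable near $O$, continuously in the parameters. Its eigenvectors tend to the single eigenvector of the limiting Jordan block.

*The cusp.* It remains to prove (a) near $k_0=1/2$. By the method of modified equations [18], there is a vector field $\tilde X=(\mathrm{Id}+O(h))X$ whose time-$h$ map $\tilde P$ satisfies

$$|P-\tilde P|=O(h^5|\tilde X|),\qquad\|\nabla P-\nabla\tilde P\|=O(h^5).\tag{13}$$

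The factor $|\tilde X|$ is present because $P-\tilde P$, for every $h$, is a smooth matrix multiple of $X$.

Choose coordinates as in (6). Reparametrize $\xi$ to remove the term in $y^2$, and then translate $\xi$. The field $\tilde X$ becomes

$$\xi'=y,\qquad y'=U(\xi)+B(\xi)y+O(y^3),$$

where $U_\xi(0)=0$ and $U_{\xi\xi}(0)\approx1$. The number $\mu=-U(0)$ is a positive multiple of $K_2/d-k$. Fixed points exist exactly when $\mu\ge0$, at $\xi_-\le0\le\xi_+$. By (6) and (12),

$$B=\nu-bU_\xi+O(|\mu|+\xi^2),\qquad\nu=d/2+O(d^2)>0,\qquad b\approx4 .$$

Note that $|\mu|\le|U|+O(\xi^2)$.

Put $\Theta=(b+M\xi)U$ and

$$V=\tfrac12y^2+\Theta y+L\xi y^3-\int_0^\xi(U+\Theta B)\,\mathrm d\xi .$$

Along $\tilde X$,

$$V'=\Theta U+(B+\Theta_\xi)y^2+(L+O(1))y^4+o(1)\,(U^2+\xi^2y^2+y^4).$$

Here $O(1)$ is independent of $L$ and $M$, and $o(1)$ tends to zero as $(\xi,y,k,d)\to(0,0,1/2,0)$. Since $\xi U_\xi\ge\xi^2/2$, a large constant $M$ gives $B+\Theta_\xi\ge\nu+2\xi^2-O(|U|)$. Next choose $L$ large, and then a small closed disc $\mathcal N$ around the cusp. In $\mathcal N$,

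$$V'\ge U^2+(\nu+\xi^2)y^2+y^4\ge\text{const}\cdot d\,|\tilde X|^2 .$$

Since $\nabla V=O(|\tilde X|)$, estimate (13) shows that $V$ strictly increases under $P$ except at fixed points. Hence an orbit that stays in $\mathcal N$ converges to a fixed point. For $\mu>0$, the Hessian of $V$ at $A_-$ is positive definite, so no other orbit converges to $A_-$.

An orbit that starts sufficiently near the cusp and leaves $\mathcal N$ tends to $O$. Indeed, as the starting points approach the cusp and $(k,d)\to(1/2,0)$, every limit of exit points has its backward orbit under (4) in $\mathcal N$. Such a limit lies on the outgoing separatrix, and hence in the basin of $O$.

By Lemma 2, we need only consider a short interval $J$ of phases around the incoming separatrix. Their orbits enter the small neighborhood just described. Thus all phases synchronize when $\mu<0$.

Let $\mu\ge0$. The curve $\Gamma$, closed by a short segment in the basin near $A=-1$, winds once around $A_+$. So do all its images under the embedding $P$. They therefore cannot shrink to $O$, and a non-synchronizing phase exists.

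To prove uniqueness, take a small constant $\kappa$ and the convex wedge

$$\mathcal W=\{|y|\le\kappa(\xi-\xi_+)\}\cap\mathcal N .$$

In it, and in the wedge with $2\kappa$ in place of $\kappa$,

$$J_1:=\partial_\xi y'\ge\xi/2,\qquad J_2:=\partial_yy'=\nu+O(\xi).$$

The Hessian of $V$ is close to $\operatorname{diag}(0,1)$. Hence, if $\mathcal N$ is small, $V>V(A_+)$ at all points other than $A_+$ with $|y|\ge\kappa|\xi-\xi_+|$. An orbit that starts in $\mathcal W$ and stays in $\mathcal N$ converges to $A_+$, and therefore stays in $\mathcal W$.

In the coordinates $(\xi,\,y-\nu\xi/2)$, the Jacobian matrix of $\tilde X$ is

$$\begin{pmatrix}\nu/2&1\\J_1+\nu J_2/2-\nu^2/4&J_2-\nu/2\end{pmatrix},$$

and its lower left entry is at least $\nu^2/4$. Since $h\nu^2\gg h^5$, the matrix $\nabla P$ has positive entries in $\mathcal W$, and its upper left entry exceeds one. Thus two points of $\mathcal W$ whose difference has two positive components cannot both converge to $A_+$.

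We check that the phases of $J$ are ordered in this way. At $(k,d)=(1/2,0)$, transport the tangent vector $(w_1,w_2)$ of $\Gamma$ along the incoming separatrix. On this separatrix $\xi\sim12/\tau^2$, so eventually the orbit lies in $\mathcal W$, with $J_1>0$ and $\int|J_2|\,\mathrm d\tau<\infty$. Suppose that $w_1w_2\le0$ for all large $\tau$. Then

$$(w_1^2)'\le0,\qquad(w_2^2)'\le2|J_2|w_2^2,$$

so $w$ is bounded. But $\det(\tilde X,w)$ is a nonzero multiple of $\exp\int J_2\,\mathrm d\tau$, while $\tilde X\to0$. This is a contradiction.

Hence $w_1w_2>0$ at some large finite time. For short $J$ and nearby parameters, the corresponding iterate of $\Gamma(J)$ lies in $\mathcal W$ and has the required order. This proves uniqueness.

For $\mu>0$, the point $A_+$ is a hyperbolic saddle, since $\det\nabla X<0$ there. The order just established shows that $\Gamma$ is transversal to its stable manifold. Its unstable branches leave $\mathcal N$ and tend to $O$.

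*Weak coupling.* For small $k$ and $d$, the normally hyperbolic circle of equilibria of $X_0$ persists as an attracting invariant circle of $P$, with nearly radial stable fibers [16]. To count its fixed points, divide (11) by $\alpha=|\alpha|e^{i\gamma}$, solve the real part for $|\alpha|$, and substitute into the imaginary part. The result vanishes at $k=0$. After division by $k$ it reads

$$\cos\gamma-1-\Big(\frac k2\cos\gamma+\frac d4\Big)\sin\gamma+O(k^2+d^2)=0 .$$

One root is exactly $\gamma=0$. There is exactly one other root, $\gamma\sim-(k+d/2)$, and both are simple. Thus no multiplier of $O$ passes through one as $k$ decreases, and $O$ remains a sink. The other fixed point is a saddle.

The curve $\Gamma$ meets the stable fiber of each fixed point once, transversally. It meets the fiber of $O$ at $\varphi=0$, and the fiber of the saddle at a small positive phase. This proves (a) and (b) for small $k$. The remaining values of $k$ form a compact interval covered by the preceding steps, so (a) and (b) are proved.

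*The synchronization time.* By Hartman's theorem [19], a smooth planar diffeomorphism is $C^1$-conjugate to its linear part near a hyperbolic fixed point. Extend the linearizing coordinates $\eta_1,\eta_2$ at $O$ to the basin by iteration, as in [8]. For $K<K_3$ and $\varphi$ outside a neighborhood of $\varphi_{\max}$,

$$E(t)\asymp|\eta_1|e^{-\lambda_1t}+|\eta_2|e^{-\lambda_2t},\qquad|\eta_1|+|\eta_2|\asymp|\varphi|,$$

where the coordinates are evaluated at $\Gamma(\varphi)$ and $\asymp$ means two-sided bounds with positive constants.

The set $\eta_1=0$ is the strong stable curve. By the transversality proved above, $|\eta_1|\asymp|\varphi|\,|\varphi-\varphi_{\min}|$, or $|\eta_1|\asymp|\varphi|$ if there is no fast phase. For $K>K_3$ we have simply $E(t)\asymp|\varphi|e^{-\lambda_1t}$. These estimates give the first term of (3).

For $\varphi$ near $\varphi_{\max}$, transversality and linearization at the saddle show that the orbit stays near the saddle for the time $\lambda_u^{-1}\ln(1/|\varphi-\varphi_{\max}|)+O(1)$. It then leaves near a compact piece of the unstable manifold. This piece lies in the basin and misses the strong stable curve, because no branch of that curve comes from the saddle. This gives the second term of (3). ∎

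The rates in (3) are explicit to leading order. For fixed $k<1$ and $k<1/2$, respectively,

$$\lambda_{1,2}\sim\frac d2\Big(1\mp\sqrt{1-k^2}\Big),\qquad\lambda_u\sim\frac d2\Big(\sqrt{\varkappa(1+\varkappa)/2}-\varkappa\Big),\qquad\varkappa=\sqrt{1-4k^2}.$$

As $\varepsilon\to0$, the ratio of $T_s(\varphi_{\min})$ to the typical time tends to $\lambda_1/\lambda_2$. At $k=1/2$ and small $d$ this is about $7-4\sqrt3\approx1/14$.

For $K_2<K<K_3$, the coordinate $\eta_1$ changes sign exactly at $0$ and $\varphi_{\min}$, and the slow direction $\theta\approx\pi/2-\theta_1$ points into the unit disc. The driven trajectory therefore finally approaches the cycle from inside for $0<\varphi<\varphi_{\min}$, and from outside for the other nonsingular phases. These are the two scenarios described in [4].

The sign in (12) is essential. For negative $K$, the same calculation at $k\approx-1/2$ gives the opposite sign, and the fold creates a second stable periodic regime. Equation (4) cannot detect this difference.

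The theorem has two limitations. It does not count the fast phases in the sector $|K-K_1|<\delta d$, where the connection of Lemma 3 may split. It also does not estimate how small $d$ must be, so a comparison with $d=0.3$ is only indicative. At this value the displayed terms of (2) give $K_2\approx0.142$ and $K_3\approx0.255$. This agrees with [4], where there is a maximum at $K=0.14$, a minimum at $K=0.15$ and $\varphi=0.547$, and no singularity at $K=0.75$. The leading-order width of the coexistence window is less than $0.003$, which is smaller than the step between the first two of these couplings.

Thus, for weakly nonlinear oscillators, the change from a maximum to a minimum of the synchronization time consists of two separate bifurcations. A connection between the saddle and the strong stable curve creates the minimum, and a fold near a Bogdanov–Takens point removes the maximum. The minimum disappears at a third threshold, where the synchronous regime changes from a node to a focus.
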